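\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\p}{\varpi}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Whittaker functions of newforms]{The Whittaker function of a $\GL(n)$ newform, from the definition of the $L$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyauchi and Matringe expressed the diagonal values of the Whittaker function of a $\GL_n(F)$ newform as Schur polynomials in the parameters of the $L$-factor. We derive this formula directly from the Godement--Jacquet definition of the $L$-factor, using an induction on lattices, a Gauss sum and Pieri's rule. The proof uses no Rankin--Selberg theory, no functional equation and no classification of representations. It assumes neither Shintani's unramified formula nor the uniqueness of the newform.
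\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\ri$, maximal ideal $\mi=\p\ri$ and residue field of order $q$. Let $\psi$ be a character of $F$ that is trivial on $\ri$ but not on $\mi^{-1}$. Let $G=\GL_n(F)$ with $n\ge2$. On the group $U$ of upper unipotent matrices put $\psi(u)=\psi(\sum_i u_{i,i+1})$. With $\eta=(0,\dots,0,1)$, put
\[
K_m=\{k\in\GL_n(\ri):\eta k\equiv\eta \bmod \mi^m\}\qquad(m\ge0).
\]
For $f\in\Z^n$ put $\p^f=\diag(\p^{f_1},\dots,\p^{f_n})$ and $\delta_B(\p^f)=q^{-\sum_i(n+1-2i)f_i}$. We embed $\Z^{n-1}$ in $\Z^n$ by setting $f_n=0$.

Let $(\pi,V)$ be an irreducible generic representation of $G$, and let $0\neq l\in\Hom_U(\pi,\psi)$. The \emph{conductor} $c$ is the least $m$ with $V^{K_m}\ne0$. A \emph{newform} is a vector $v\in V^{K_c}$. The Whittaker function of a vector $v$ is $W_v(g)=l(\pi(g)v)$. Write the Godement--Jacquet $L$-factor as
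\[
L(s,\pi)=\prod_i(1-\alpha_iq^{-s})^{-1}.
\]
Let $s_f(\alpha)$ be the value of the Schur function $s_f$ at $\alpha=(\alpha_i)$. It does not change if the list $\alpha$ is padded with zeros. The following is the main theorem of \cite{Mi}.

\begin{thm}\label{main}
Let $W$ be the Whittaker function of a newform. For $f\in\Z^{n-1}$,
\[
W(\p^f)=
\begin{cases}
\delta_B^{1/2}(\p^f)\,s_f(\alpha)\,W(1)&\text{if } f_1\ge\dots\ge f_{n-1}\ge0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\subsection*{Previous proofs}
The case $c=0$ is due to Shintani \cite{Sh}. I know of three routes to the general case.

\begin{enumerate}
\item Miyauchi \cite{Mi} starts from the theorem $\dim V^{K_c}=1$ of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. He adapts Shintani's difference equations to express $W$ in terms of Hecke eigenvalues. The link with $L(s,\pi)$ is then supplied by a theorem of Kondo and Yasuda \cite{KY}.
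\item Matringe \cite{Ma} constructs a Whittaker function with the stated values. He uses Bernstein--Zelevinsky derivatives, the classification of generic representations and Rankin--Selberg theory.
\item By \cite{JPSS}, as corrected by Jacquet \cite{Ja}, the Rankin--Selberg integral of the normalized newform against a spherical Whittaker function of $\GL_{n-1}(F)$ is $\prod_i L(s+s_i,\pi)$. By Shintani's formula and Cauchy's identity, this is a restatement of Theorem~\ref{main}. Its proof rests on the $\GL_n\times\GL_{n-1}$ theory, including the functional equation.
\end{enumerate}

\subsection*{What is new}
Put $K=K_c$, $E=V^K$ and
\[
M=M_n(\ri),\qquad D=\diag(1,\dots,1,\p^c),\qquad R=DM,\qquad \Sigma=1+R .
\]
Thus $R$ is a right ideal of $M$, and $\Sigma$ is the monoid of integral matrices whose last row is congruent to $\eta$ modulo $\mi^c$. We have $K=\Sigma\cap K_0$. Let $G_j=\{g\in G:|\det g|=q^{-j}\}$ and $X=q^{-s}$. The Hecke series of $\Sigma$ is
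\[
T=\sum_{j\ge0}\bigl(q^{-(n-1)/2}X\bigr)^j\sum_{g\in(\Sigma\cap G_j)/K}\pi(g)\Big|_E\ \in\ \End(E)[[X]].
\]
Its constant term is the identity.

\begin{thm}\label{hecke}
$T=L(s,\pi)\cdot\mathrm{id}_E$.
\end{thm}

This statement is known. For $c=0$ it is \cite[Lemma 6.10]{GJ}. For $c>0$ it is a form of the Kondo--Yasuda theorem, and Humphries \cite{Hu} deduced an equivalent test vector statement from the Rankin--Selberg identity in (3) and its $\GL_n\times\GL_n$ analogue.

The contribution of this paper is the proof. The difficulty in Theorem~\ref{main} is to show that the newform sees the \emph{whole} $L$-factor. We get this from Lemma~\ref{lattice}, an elementary statement about matrices. It implies that every $K$-invariant test function is a combination of translates of $\one_\Sigma$ and of functions of lower level. The latter contribute nothing, because $c$ is minimal. So $T$ divides every zeta integral, which is the defining property of the $L$-factor. On Whittaker functions, Theorem~\ref{hecke} becomes Pieri's rule, and Theorem~\ref{main} follows with no difference equations to solve. The argument treats $c=0$ and $c>0$ together, in any characteristic.

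\subsection*{What is assumed}
Let $\cS$ be the space of locally constant, compactly supported functions on $M_n(F)$. Besides linear algebra over $\ri$, the proofs of both theorems use only the following facts.

\begin{itemize}
\item[(A)] The representation $\pi$ is admissible \cite{BZ1}. Hence $\dim E<\infty$, and the contragredient $\widetilde V$ is irreducible.
\item[(B)] \emph{The definition of the $L$-factor} \cite[Theorem 3.3]{GJ}. The integrals
\[
\int_G\Phi(g)\langle\pi(g)v,\tilde v\rangle|\det g|^{s+\frac{n-1}{2}}\,dg
\qquad(\Phi\in\cS,\ v\in V,\ \tilde v\in\widetilde V)
\]
converge absolutely for large $\operatorname{Re}s$ and span a fractional ideal of $\C[X^{\pm1}]$. The factor $L(s,\pi)$ is the generator whose inverse is a polynomial in $X$ with constant term $1$.
\item[(C)] \emph{Symmetric functions} \cite[I.2, I.3 and I.(5.16)]{Mac}. The $s_\lambda$, for $\lambda$ a partition, form a basis of the ring of symmetric functions. This ring is generated by the $h_j$, where $\sum_jh_j(x)X^j=\prod_i(1-x_iX)^{-1}$. Pieri's rule says that $h_js_\lambda=\sum s_\mu$, summed over the $\mu$ with $|\mu|=|\lambda|+j$ and $\mu\succ\lambda$. Here $\mu\succ\lambda$ means $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$.
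\end{itemize}

\subsection*{Sources of ideas}
Turning a Hecke eigenvalue equation into a recursion for $W$ is the idea of Shintani, followed by Miyauchi. Lemma~\ref{lattice} is a M\"obius inversion in the spirit of Howe's description of the spherical vectors in the Weil representation (see \cite[Chapter 5]{MVW}). The row operation in its proof is Bass's stable range argument. Lemma~\ref{gauss} adapts the classical proof that a primitive Gauss sum is nonzero. Bounding the degree of a dual Godement--Jacquet integral by the level is a known device; see for example \cite[\S1.5]{AKY}.

\section{A lemma on matrices}

In this section $\ri^n$ consists of row vectors, and scalars are identified with scalar matrices.

\begin{lem}\label{lattice}
Every left $K$-invariant $\Phi\in\cS$ is a finite linear combination of indicator functions of sets $(t+R)g$ with $g\in G$, where either $t=1$, or $c>0$ and $t\in\mi$.
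\end{lem}

\begin{proof}
After replacing $\Phi(x)$ by $\Phi(\p^Nx)$ for a large $N$, we may assume that $\Phi$ is invariant under addition of $R$. For $x\in M_n(F)$ put
\[
O(x)=Kx+R,\qquad C(x)=\Sigma x+R,\qquad \Lambda(x)=\ri^nx+\ri^n .
\]
The compact open sets $O(x)$ partition $M_n(F)$, and $\Phi$ is a finite combination of their indicator functions.

\emph{Each $C(x)$ has the required form.} Write the lattice $\Lambda(x)$ as $\ri^ng$ with $g\in G$. Then $Mx+M=Mg$, and multiplying by $D$ gives $Rx+R=Rg$. So $C(x)=x+Rg=(y+R)g$, where $y=xg^{-1}\in M$. If $c=0$, then $y+R=1+R$. If $c>0$, write the last row of $y$ as $t\eta k$ with $k\in K_0$ and $t\in\{1\}\cup\mi$. Then $y+R=(t+R)k$.

\emph{Each $\one_{O(x)}$ is a combination of functions $\one_{C(z)}$.} The set $C(x)$ is the disjoint union of $O(x)$ and finitely many other sets $O(ax)$ with $a\in\Sigma$. For these, $\Lambda(ax)\subseteq\Lambda(x)$. By induction on the index $[\Lambda(x):\ri^n]$, it suffices to show that $\Lambda(ax)=\Lambda(x)$ forces $O(ax)=O(x)$.

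Let $Y=\{u\in\ri^n:ux\in\ri^n\}$. The equality $\Lambda(ax)=\Lambda(x)$ gives $\ri^na+Y=\ri^n$. Choose a maximal set of rows of $a$ that are linearly independent modulo $\mi$, including the last row if $c>0$. Complete it to a basis modulo $\mi$ by elements of $Y$, and add these elements to the unchosen rows of $a$, one to each. The resulting matrix $k$ is invertible modulo $\mi$, and has the same last row as $a$ if $c>0$. Hence $k\in K$ and $(k-a)x\in R$. Therefore $O(ax)=O(kx)=O(x)$.
\end{proof}

\section{Proof of Theorem \ref{hecke}}

Normalize the Haar measure of $G$ so that $K$ has volume $1$. Then $e=\int_K\pi(k)\,dk$ projects $V$ onto $E$. For $g\in G_j$ put $\pi_X(g)=(q^{-(n-1)/2}X)^j\pi(g)$. If $\phi$ is a locally constant function on $G$ with compact support on each $G_j$, put
\[
Z(\phi)=\sum_{j\in\Z}\int_{G_j}\phi(g)\pi_X(g)\,dg .
\]
This is a formal series in $X^{\pm1}$ with coefficients in $\End(V)$. The integrals in (B), expanded in powers of $X$, are the series $\langle Z(\Phi)v,\tilde v\rangle$. For $a,b\in G$ write $(a\phi b)(x)=\phi(a^{-1}xb^{-1})$. Then
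\begin{equation}\label{equiv}
Z(a\phi b)=\pi_X(a)Z(\phi)\pi_X(b).
\end{equation}

Give $R$ additive volume $1$. For $\Phi\in\cS$ let $\widehat\Phi(y)=\int\Phi(x)\psi(\tr xy)\,dx$, which is again in $\cS$. Define a function on $G$ by
\[
\Phi^*(g)=\int_{M_n(F)}\Phi(xg)\psi(\tr x)\,dx=|\det g|^{-n}\,\widehat\Phi(g^{-1}).
\]
The second expression shows that $Z(\Phi^*)$ is defined. The substitution $x\mapsto axa^{-1}$ in the first shows that
\begin{equation}\label{star}
(a\Phi b)^*=a\Phi^*b .
\end{equation}
The functions $\one_\Sigma$ and $\one_\Sigma^*$ are $K$-invariant on both sides. We have $T=Z(\one_\Sigma)|_E$, and we put $T^*=Z(\one_\Sigma^*)|_E$. Both series have coefficients in $\End(E)$.

The starred objects serve only to prove that $T$ is scalar. A reader who takes $\dim E=1$ as known, as is done in \cite{Mi}, can ignore them and skip Lemmas~\ref{gauss} and~\ref{scalar}.

\begin{lem}\label{divide}
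For $\Phi\in\cS$ and $a\in G$ there is a Laurent polynomial $P$ in $X$, with coefficients in $\Hom(V,E)$, such that
\[
e\,\pi_X(a)Z(\Phi)=TP\qquad\text{and}\qquad e\,\pi_X(a)Z(\Phi^*)=T^*P .
\]
\end{lem}

\begin{proof}
By \eqref{equiv} and \eqref{star}, the left sides are $Z(\Psi)$ and $Z(\Psi^*)$, where $\Psi=\int_K(ka)\Phi\,dk\in\cS$ is left $K$-invariant. By Lemma~\ref{lattice} and linearity, it suffices to treat $\Psi=\one_{(t+R)g}$.

If $t=1$, take $P=e\,\pi_X(g)$. If $c>0$ and $t\in\mi$, then $t(k-1)\in R$ for all $k\in K_{c-1}$. So $\one_{t+R}$ is right $K_{c-1}$-invariant, and so is $\one_{t+R}^*$ by \eqref{star}. Hence $Z(\one_{t+R})$ and $Z(\one_{t+R}^*)$ factor through the projection onto $V^{K_{c-1}}=0$. Take $P=0$.
\end{proof}

\begin{lem}\label{gauss}
The series $T^*$ has no terms of degree greater than $c$, and its coefficient of $X^c$ is injective.
\end{lem}

\begin{proof}
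Since $\Sigma=1+DM$, we have $\widehat{\one_\Sigma}(y)=\psi(\tr y)\one_M(yD)$. So $\one_\Sigma^*$ vanishes on $G_j$ for $j>c$. On $G_c$ it is supported on the elements $Dk^{-1}$ with $k\in K_0$, where its value is $q^{cn}\psi(\p^{-c}k_{nn})$. For $v\in E$ and an integral column vector $y$, put
\[
\gamma(y)=\int_{K_0}\psi(\p^{-c}\eta ky)\,\pi(k^{-1})v\,dk .
\]
The coefficient of $X^c$ in $T^*v$ is a nonzero constant times $\pi(D)\gamma({}^t\eta)$. Suppose that $\gamma({}^t\eta)=0$; we show that $v=0$. If $c=0$, then $\gamma({}^t\eta)=v$, so assume $c>0$.

Since $\gamma(ky)=\pi(k)\gamma(y)$ for $k\in K_0$, we have $\gamma(y)=0$ whenever $y\not\equiv0\bmod\mi$. If $y\equiv0\bmod\mi$, then $k\mapsto\psi(\p^{-c}\eta ky)$ is left $K_{c-1}$-invariant. The average of $v$ over $K_{c-1}$ is zero, so again $\gamma(y)=0$. Integrating over all integral $y$, with total mass $1$, and using orthogonality of characters, we get
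\[
0=\int\psi(-\p^{-c}\eta y)\gamma(y)\,dy=\int_K\pi(k^{-1})v\,dk=v.\qedhere
\]
\end{proof}

\begin{lem}\label{scalar}
The coefficients of $T$ are scalars.
\end{lem}

\begin{proof}
Let $a\in G_j$ and $A=e\,\pi_X(a)|_E$, a monomial of degree $j$. Apply Lemma~\ref{divide} to $\Phi=\one_\Sigma$ and restrict to $E$. This gives $P\in\End(E)[X^{\pm1}]$ with
\[
AT=TP,\qquad AT^*=T^*P .
\]
Since $T$ is a power series with constant term $\mathrm{id}_E$, the first equation shows that $P$ is $A$ plus terms of degree greater than $j$. If there were any such terms, then by Lemma~\ref{gauss} the highest would give a nonzero term of degree greater than $c+j$ in $T^*P$. But $AT^*$ has no such term. So $P=A$, and $T$ commutes with $e\pi(a)|_E$ for every $a\in G$.

Let $v\in E$ be an eigenvector of a coefficient of $T$. All the vectors $e\pi(a)v$ lie in the same eigenspace. They span $eV=E$, because $V$ is irreducible.
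\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Write $T=\tau\cdot\mathrm{id}_E$ with $\tau\in1+X\C[[X]]$. Choose $v_0\in E$ and a $K$-fixed $\tilde v_0\in\widetilde V$ with $\langle v_0,\tilde v_0\rangle=1$. Then $\tau=\langle Z(\one_\Sigma)v_0,\tilde v_0\rangle$ is one of the integrals in (B).

The translates of $\tilde v_0$ span $\widetilde V$. So every integral in (B) is a linear combination of series
\[
\langle\pi(a)Z(\Phi)v,\tilde v_0\rangle=\langle e\,\pi(a)Z(\Phi)v,\tilde v_0\rangle .
\]
These lie in $\tau\,\C[X^{\pm1}]$ by Lemma~\ref{divide}. Hence $\tau$ and $L(s,\pi)$ generate the same fractional ideal, and their ratio is a monomial. Both are power series with constant term $1$, so they are equal.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $W=W_v$ with $v\in E$, and let $f\in\Z^n$. Right invariance under $U\cap K_0\subseteq K$ gives $W(\p^f)=\psi(\p^{f_i-f_{i+1}}x)W(\p^f)$ for all $x\in\ri$ and $i<n$. So
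\begin{equation}\label{support}
W(\p^f)=0\quad\text{unless}\quad f_1\ge\dots\ge f_n .
\end{equation}
This proves the second case of the theorem.

Put $r=n$ if $c=0$, and $r=n-1$ if $c>0$. For $m\in\Z_{\ge0}^n$, let $H_m$ be the set of upper triangular matrices $b$ with diagonal $\p^m$ whose entries $b_{ij}$, for $i<j$, run over fixed representatives of $\ri/\mi^{m_i}$. By the Hermite normal form, the union of the $H_m$ is a set of representatives for $(M\cap G)/K_0$. For $b\in H_m$ and $k\in K_0$, the last row of $bk$ is $\p^{m_n}\eta k$. So if $c>0$, then $bk\in\Sigma$ exactly when $m_n=0$ and $k\in K$. In both cases, the $H_m$ with $m\in\Z_{\ge0}^r$ represent $(\Sigma\cap G)/K$.

Let $\lambda$ be a partition with at most $r$ parts. Apply $l\circ\pi(\p^\lambda)$ to the coefficient of $X^j$ in $Tv=L(s,\pi)v$. This gives
\begin{equation}\label{sum}
h_j(\alpha)W(\p^\lambda)=q^{-j(n-1)/2}\sum_{m\in\Z_{\ge0}^r,\ |m|=j}\ \ \sum_{b\in H_m}W(\p^\lambda b).
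\end{equation}
Fix $m$ and put $\mu=\lambda+m$. Since $\p^\lambda b\p^{-\mu}\in U$,
\[
W(\p^\lambda b)=W(\p^\mu)\prod_{i<n}\psi(\p^{\lambda_i-\mu_{i+1}}b_{i,i+1}).
\]
By \eqref{support}, only partitions $\mu$ contribute. For these, $\lambda_i-\mu_{i+1}+m_i\ge0$, so the $i$th factor is a character of $b_{i,i+1}\in\ri/\mi^{m_i}$. It is trivial exactly when $\lambda_i\ge\mu_{i+1}$. The inner sum in \eqref{sum} is therefore $|H_m|\,W(\p^\mu)$ if $\mu\succ\lambda$, and zero otherwise. Moreover,
\[
q^{-j(n-1)/2}|H_m|=q^{\sum_i(n-i-\frac{n-1}{2})m_i}=\delta_B^{-1/2}(\p^m).
\]

Define a linear form $w$ on the ring of symmetric functions by
\[
w(s_\lambda)=
\begin{cases}
\delta_B^{-1/2}(\p^\lambda)W(\p^\lambda)&\text{if $\lambda$ has at most $r$ parts,}\\
0&\text{otherwise.}
\end{cases}
\]
Multiplying \eqref{sum} by $\delta_B^{-1/2}(\p^\lambda)$ and using Pieri's rule, we get
\[
h_j(\alpha)\,w(s_\lambda)=\sum_{\mu\succ\lambda,\ |\mu|=|\lambda|+j}w(s_\mu)=w(h_js_\lambda).
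\]
This also holds if $\lambda$ has more than $r$ parts, since every term is then zero. The $s_\lambda$ span the ring and the $h_j$ generate it, so $w(p)=p(\alpha)w(1)$ for every symmetric function $p$. Taking $p=s_f$ gives $W(\p^f)=\delta_B^{1/2}(\p^f)s_f(\alpha)W(1)$. \qed

\section{Existence and uniqueness of the newform}

This section is not used above. The statement of Theorem~\ref{main} presupposes that some $V^{K_m}$ is nonzero. We recall why this does not depend on \cite{JPSS}, and then recover uniqueness as a corollary.

Let $Q=\{g\in G:\eta g=\eta\}$ and $Q_0=Q\cap K_0$. We use the Kirillov model \cite{BZ1,BZ2}: the map $v\mapsto W_v|_Q$ is injective, and its image contains every locally constant, left $(U,\psi)$-equivariant function on $Q$ with compact support modulo $U$.

\emph{Existence.} Consider the function equal to $\psi(u)$ at $uk\in UQ_0$ and to zero elsewhere on $Q$. It comes from a nonzero $Q_0$-fixed vector. By smoothness, this vector is fixed by $Q_0(1+\p^mM)=K_m$ for large $m$.

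\emph{Uniqueness.} By the Iwasawa decomposition, $Q$ is the union of the sets $U\p^fQ_0$ with $f\in\Z^{n-1}$. If $v\in E$ and $W_v(1)=0$, then Theorem~\ref{main} gives $W_v|_Q=0$, so $v=0$. Thus $W_v(1)\ne0$ for every nonzero newform, and $\dim V^{K_c}=1$.

\end{document}
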